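# The V-cycle for saddle point problems: uniform convergence and divergence

Claude

*Autonomous unpublished manuscript*

**Abstract.** For general stable mixed finite elements, all-at-once multigrid has been known to converge uniformly as a W-cycle. We show that for the standard V-cycle the answer depends on the smoother. The V-cycles of Brenner–Li–Sung and Brenner–Oh–Sung, and the Braess–Sarazin V-cycle, converge uniformly on every Lipschitz polytope with a level-independent number of smoothing steps. With inexact Uzawa smoothing, the error operator can instead have an eigenvalue that grows at least linearly with the number of levels, however many smoothing steps are used. A local change of the pressure step restores uniform convergence, even for V(1,1).

## 1. Introduction

**Known results.** With sufficiently many smoothing steps and full elliptic regularity, the W-cycle for the Stokes problem converges uniformly for the normal equation smoother [V], the Braess–Sarazin smoother [BS], additive Vanka and block factorization smoothers [SZ], and the inexact Uzawa smoother [D]. Using block-preconditioned smoothers, Brenner, Li and Sung [BLS] removed the full regularity assumption for the Stokes, Lamé and Oseen systems. Brenner, Oh and Sung [BOS] did the same for the Darcy system. They observed uniform V-cycle convergence numerically and left it unproved.

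The V-cycle theorems we know of rely on positive definite structure. Chen [C] requires the discretely divergence-free spaces to be nested, which fails for Taylor–Hood elements. Kanschat and Mao [KM] treat a variable V-cycle for divergence-conforming elements. Nabben and Rooch [NR] require an orthogonal coarse-grid correction. On the negative side, Wong [W] recently proved V-cycle divergence for scalar cell-centred schemes, where it is caused by non-Galerkin coarse operators.

**New results.** All our hierarchies are nested and Galerkin.

1. The V-cycles of [BLS] and [BOS] converge uniformly, at essentially the W-cycle rate, when the smoother uses a multilevel preconditioner and consistent mass lumping (Theorem 1).
2. The Braess–Sarazin V-cycle converges uniformly, without nested divergence-free spaces or elliptic regularity (Theorem 2).
3. The Uzawa V-cycle diverges on deep hierarchies. We prove this on every polytope and for general stable pairs when the pressure relaxation is small (Theorem 3a). For a periodic model we prove it on an explicit parameter range that does not depend on the number of smoothing steps (Theorem 4). So the W-cycle theorems of [SZ, D] have no V-cycle analogue.
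4. A high-pass filter in the pressure step yields a uniformly convergent V(1,1)-cycle with purely local smoothing (Theorem 3b).

The cause of divergence is simple. Fine-level velocity relaxation hardly changes a smooth divergence error, so each fine level adds the same pressure correction again.

## 2. Setting and results

Let $\Omega\subset\mathbb R^d$, $d=2,3$, be a connected bounded Lipschitz polytope. Let $\mathcal T_0,\mathcal T_1,\dots$ be nested, uniformly shape-regular simplicial meshes with element diameters $\approx2^{-k}$. All coefficients are Lipschitz on each element of $\mathcal T_0$. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the $L^2$ product and norm, and use them to identify finite element spaces with their duals. Constants never depend on the levels. In Sections 3–6 they do not depend on the numbers of smoothing steps either.

We consider nested spaces $X_k=U_k\times W_k$ and a form $\mathcal B$ of one of two types.

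**(S)** $U_k\subset H^1_0(\Omega)^d$ and $W_k\subset L^2_0(\Omega)$ consist of piecewise polynomials of bounded degree. $U_k$ contains the continuous piecewise linears vanishing on $\partial\Omega$. $W_k$ contains the mean-zero piecewise constants or the mean-zero continuous piecewise linears. The form is
$$\mathcal B((u,p),(v,q))=a(u,v)+b(v,p)+b(u,q)-\kappa(p,q),$$
where $b(v,q)=-(\operatorname{div}v,q)$, $a(u,v)=(\mathbf C\nabla u,\nabla v)+(\mathbf b\cdot\nabla u+c_0u,v)$ and $0\le\kappa\lesssim1$. This includes the Lamé and Oseen systems. The *Stokes case* is $\kappa=0$ with $a$ symmetric and coercive.

**(D)** $U_k$ is the discontinuous $P_\ell$ space and $W_k$ is the Raviart–Thomas–Nédélec space of order $\ell\ge1$. With $\mathbf A$ uniformly symmetric positive definite (SPD),
$$\mathcal B((p,v),(q,w))=(\mathbf A^{-1}v,w)-(\operatorname{div}w,p)-(\operatorname{div}v,q).$$

The energy norm is $\|(u,w)\|_k^2=\|u\|_{1,k}^2+\|w\|^2$, where
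$$\|u\|_{1,k}^2=\sum_{T\in\mathcal T_k}\|\nabla u\|_{L^2(T)}^2+2^k\sum_{\text{faces }e}\|[u]\|_{L^2(e)}^2 .$$
The seminorm $\|\cdot\|_{*,k}$ is defined in the same way, using interior faces only. We assume uniform stability:
$$\|z\|_k\lesssim\sup_{x\in X_k}\mathcal B(z,x)/\|x\|_k .\tag{1}$$
For (D) this is proved in [BOS, §2.2].

Let $P_{k-1},\tilde P_{k-1}:X_k\to X_{k-1}$ be the Ritz projections of $\mathcal B$ and of its transpose. Let $T_k$ and $T_k'$ propagate the error through $m_1$ pre-smoothing and $m_2$ post-smoothing steps. The V-cycle error operator is
$$E_0=0,\qquad E_k=T_k'(I-P_{k-1}+E_{k-1}P_{k-1})T_k .$$
The finest level is $K$.

Let $\|\cdot\|_{1-\alpha,k}$ be the interpolation norm on $U_k$ between $\|\cdot\|_{1,k}$ and $\|\cdot\|$. Call $\alpha\in(0,1]$ an *approximation exponent* if the $U$-components $v$ of $(I-P_{k-1})x$ and $(I-\tilde P_{k-1})x$ satisfy $\|v\|_{1-\alpha,k}\lesssim2^{-\alpha k}\|x\|_k$. Lemma 7 shows that one always exists. For (D) with smooth $\mathbf A$, the elliptic regularity index is one [BOS, Lemma 5.2].

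### The smoothers of [BLS] and [BOS]

Let $\mathcal A_k$ be the operator of $\mathcal B$ on $X_k$. The pre- and post-smoothing steps for $\mathcal A_kz=f$ are
$$z\leftarrow z+\mathcal S_k\mathcal A_k^*\mathcal D_k^{-1}(f-\mathcal A_kz),\qquad z\leftarrow z+\mathcal D_k^{-1}\mathcal A_k^*\mathcal S_k(f-\mathcal A_kz).$$
Here $\mathcal S_k=\operatorname{diag}(L_k,M_k^{-1})$, and $\mathcal D_k$ is SPD with $(\mathcal D_kz,z)\approx4^k\|u\|^2+\|w\|^2$ for $z=(u,w)$. The damping is included in $\mathcal D_k$, so that the spectra of $\mathcal S_k\mathcal A_k^*\mathcal D_k^{-1}\mathcal A_k$ and $\mathcal S_k\mathcal A_k\mathcal D_k^{-1}\mathcal A_k^*$ lie in $(0,1]$. We make two assumptions on $\mathcal S_k$.

**(M)** $M_k$ is SPD on $W_k$ and $(M_kw,w)\approx\|w\|^2$. With $\Pi_k^0$ denoting the elementwise mean,
$$|(M_kw-w,w')|\lesssim\|w-\Pi^0_kw\|\,\|w'-\Pi^0_kw'\|.$$

This holds for $M_k=I$. It holds for any locally norm-equivalent quadrature that is exact when one factor is constant, such as $P_1$ mass lumping. In case (D), a sparse choice is $M_k^{-1}=\mathcal J\mathcal J^*$, where $\mathcal J$ maps the broken space onto $W_k$ by averaging face moments and keeping interior moments. Indeed, then $(w-M_kw,w')=(Nw,Nw')$, with $N$ the orthogonal projection onto $\ker\mathcal J$, and $\ker\mathcal J$ is orthogonal to the piecewise constants.

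**(L)** $(L_k^{-1}u,u)\approx\|u\|_{1,k}^2$, $L_0=R_0$, and $L_k=R_k+J_kL_{k-1}J_k^*$. Here $R_k$ is symmetric with $(R_kf,f)\approx4^{-k}\|f\|^2$. The map $J_k:U_{k-1}\to U_k$ satisfies $2^k\|J_ku-u\|\lesssim\|u\|_{1,k-1}$, with the extra factor $2^{(j-k)/2}$ on the right when $u\in H^1_0$ is piecewise linear on $\mathcal T_j$, $j<k$.

The first condition in (L) is the hypothesis of [BLS, BOS]. The others hold for the usual symmetric V-cycles for the Laplacian $A_k$, in conforming or symmetric interior penalty form. For these, $J_k=I-N_kA_k$ with $\|N_k\|\lesssim4^{-k}$, and elementwise integration by parts gives $\|A_ku\|\lesssim2^{(j+k)/2}\|\nabla u\|$ for $u$ as above. They also hold for conforming BPX, where $J_k=I$.

**Theorem 1.** *Assume (S) or (D), together with (M) and (L). Let $\alpha$ be an approximation exponent, and let $0<\theta<\alpha$ or $\theta=\alpha=1$. There are $C$ and $m_*$ such that*
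$$\|E_Kz\|_K\le C(m_1m_2)^{-\theta/2}\|z\|_K$$
*for all $K$, all $z\in X_K$ and all $m_1,m_2\ge m_*$.*

### The Braess–Sarazin smoother

The remaining theorems concern the Stokes case. Define $B_kv\in W_k$ by $(B_kv,q)=b(v,q)$, and put $Z_k=U_k\cap\ker B_k$. Let $\hat a_k$ be a symmetric form on $U_k$ with
$$a(v,v)\le\hat a_k(v,v)\approx4^k\|v\|^2 .$$
Examples are damped Jacobi and symmetric Gauss–Seidel in any ordering. A Braess–Sarazin step solves the residual equation with $a$ replaced by $\hat a_k$. We use the Bercovier–Pironneau condition
$$\|q\|_{*,k}\lesssim\sup_{v\in U_k}b(v,q)/\|v\|\qquad(q\in W_k).\tag{2}$$
It holds, for example, for the Taylor–Hood element under the usual mesh conditions [BP].

**Theorem 2.** *Assume (2). There are $C$, $m_*$ and $\theta>0$ such that for all $K$, all $m_1,m_2\ge m_*$ and all $(u,p)\in Z_K\times W_K$, the error $(u^+,p^+)=E_K(u,p)$ satisfies*
$$u^+\in Z_K,\qquad\|\nabla u^+\|\le C(m_1m_2)^{-\theta/2}\|\nabla u\|.$$
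*If $1$ is an approximation exponent, one can take $\theta=1$.*

One smoothing step puts any velocity error into $Z_K$. Since $E_K(u,p)$ does not depend on $p$, the pressure converges at the same asymptotic rate.

### Uzawa smoothers

We describe two steps on level $k$ by their effect on the error $(u,p)$.

- The *velocity step* adds to $u$ the solution $v\in U_k$ of $\hat a_k(v,\psi)=-a(u,\psi)-b(\psi,p)$ for all $\psi\in U_k$.
- The *pressure step* adds $\sigma F_kB_ku$ to $p$, where $\sigma>0$ and $F_k$ is SPD on $W_k$.

Pre-smoothing repeats "velocity, then pressure" $m$ times. Post-smoothing uses the reverse order. The inexact Uzawa smoother is the choice $F_k=M_k^{-1}$.

**Theorem 3.** *Fix $m\ge1$. There is $\sigma_0>0$, independent of $K$, such that the following hold for $0<\sigma\le\sigma_0$.*

*(a) Let $F_k=M_k^{-1}$ with $M_k$ as in (M). There is $c>0$ such that, for all large $K$, the error operator has a real eigenvalue $\le-cK$. This holds whether level $0$ is solved exactly or only smoothed.*

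*(b) Let $(F_kq,q)\approx4^{-k}\|q\|_{*,k}^2$, and smooth level $0$ like the other levels. Then the error operator contracts by a factor $1-c\sigma$ in a norm equivalent to the energy norm, uniformly in $K$.*

In (b) one can take $(F_kq,q)=4^{-k}\|M_k^{-1}q\|_{*,k}^2$, a sparse pressure Laplacian. Indeed, (M) and the inverse inequality give $\|M_k^{-1}q\|_{*,k}\approx\|q\|_{*,k}$.

Because $\sigma_0$ depends on $m$, one might hope that more smoothing at fixed parameters restores convergence. The next theorem rules this out.

Consider the torus $(\mathbb R/\mathbb Z)^2$, divided into squares of side $h_k=2^{-k}/N$ with $N\ge2$. Use continuous velocities in $\mathbb Q_{1,2}\times\mathbb Q_{2,1}$ and piecewise constant pressures, all of mean zero. This is the stable rectangular Bernardi–Raugel pair [GR]. Take
$$a(u,v)=(\nabla u,\nabla v),\qquad\hat a_k(u,v)=(\tau h_k^2)^{-1}(u,v)_{\rm lumped},\qquad F_k=I,$$
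where $\tau>0$. Lumping uses the trapezoidal rule in the linear direction and Simpson's rule in the quadratic direction.

Besides Uzawa smoothing, we allow the symmetric *block factorization* smoother, which is the algebraic form of the additive Vanka smoother in [SZ]. It performs an Uzawa step and then repeats the velocity step, starting from the old velocity and the new pressure.

**Theorem 4.** *Let $\tau\max(1,\sigma)<1/6$. For either smoother, every $m\ge1$ and every $N\ge3m$, there is $c>0$ such that the V$(m,m)$ error operator has a real eigenvalue $\le-cK$ for all large $K$.*

*For any given $N\ge2$, $m$ and $\sigma$, it has a real eigenvalue of modulus $\ge cK$ for all large $K$, except possibly for finitely many $\tau$.*

For $\sigma\le1$ and small $\tau$, this example satisfies the hypotheses of the W-cycle theory of [SZ, D].

## 3. Multilevel norms

Let $C_j\subset U_j$ be the continuous piecewise linears on $\mathcal T_j$ that vanish on $\partial\Omega$. Let $Q_j$ be the $L^2$ projection onto $C_j$ in the $U$-component and onto $W_j$ in the $W$-component, with $Q_{-1}=0$. On level $k$, put $\Delta_j=Q_j-Q_{j-1}$ for $j<k$ and $\Delta_k=I-Q_{k-1}$. Define
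$$|(u,w)|_{s,k}^2=\sum_{j=0}^k4^{s(j-k)}\big(4^j\|\Delta_ju\|^2+\|\Delta_jw\|^2\big).$$
We use the same symbol for single components, and drop $k$ when it is clear.

These norms decrease with $s$, and $|u|_{-1}=2^k\|u\|$. On $X_{k-1}$ we have $|\cdot|_{s,k}\approx|\cdot|_{s,k-1}$ for $|s|\le1$.

Let $0<\beta<\alpha\le1$ and $m\ge1$. Split $v\in U_k$ as $v'+v''$, where $v'$ collects the $\Delta_jv$ with $2^{j-k}<m^{-1/2}$. Comparing weights gives
$$|v'|_{-\beta}+m^{-1/2}|v''|_{-1}\le2m^{-(\alpha-\beta)/2}|v|_{-\alpha}.\tag{3}$$

We use the standard multilevel norm equivalences, which follow from the Jackson and Bernstein inequalities [O]. For $|s|\le\frac14$,
$$|u|_{s,k}\approx2^{-ks}\|u\|_{H^{1+s}}\quad(u\in C_k),\qquad|w|_{s,k}\approx2^{-ks}\|w\|_{H^s}\quad(w\in W_k).\tag{4}$$

**Lemma 5.** *On $X_k$ we have $|z|_0\approx\|z\|_k$, and $|\mathcal B(z,x)|\lesssim|z|_s|x|_{-s}$ for $|s|\le\frac14$.*

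*Proof.* For $u\in U_k$, nodal averaging gives $u_c\in C_k$ with $2^k\|u-u_c\|+\|\nabla u_c\|\lesssim\|u\|_{1,k}$. By (4), $|u|_0\lesssim\|u\|_{1,k}$. Conversely, $\|u\|_{1,k}\lesssim\|\nabla Q_{k-1}u\|+2^k\|\Delta_ku\|\lesssim|u|_0$.

For $|s|\le\frac14$, the gradient maps $H^{1+s}$ to $H^s$, the spaces $H^{\pm s}$ are dual, and piecewise Lipschitz functions are multipliers on $H^s$.

In case (S), apply (4) to $Q_{k-1}u$ and the inverse inequality to $\Delta_ku$. This gives $2^{-ks}\|u\|_{H^{1+s}}\lesssim|u|_s$, and the bound on $\mathcal B$ follows.

In case (D), the same facts bound the mass term and $-(\operatorname{div}w,Q_{k-1}p)=(w,\nabla Q_{k-1}p)$. Finally,
$$|(\operatorname{div}w,\Delta_kp)|\lesssim\sum_j2^j\|\Delta_jw\|\,\|\Delta_kp\|\lesssim|w|_{-s}|p|_s.\qquad∎$$

In particular, $|v|_{-\alpha}\approx2^{\alpha k}\|v\|_{1-\alpha,k}$ by interpolation. The next lemma is a finite-dimensional form of Šneĭberg's theorem [S].

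**Lemma 6.** *Let $\Theta$ be SPD. Suppose $\|\Theta^sA\Theta^{-s}\|\le c_1$ for $s=\pm s_0$, and $\|A^{-1}\|\le c_2$. Then $\|\Theta^sA^{-1}\Theta^{-s}\|\le2c_2$ for $|s|\le s_0/(4c_1c_2)$.*

*Proof.* By the three lines theorem, $A(\zeta)=\Theta^\zeta A\Theta^{-\zeta}$ has norm at most $c_1$ for $|\operatorname{Re}\zeta|\le s_0$. Schwarz's lemma gives $\|A(s)-A\|\le2c_1|s|/s_0\le1/(2c_2)$. A Neumann series finishes the proof. ∎

**Lemma 7.** *There is $\gamma\in(0,\frac14]$ such that, for $|s|\le\gamma$,*
$$|z|_s\lesssim\sup_{x\in X_k}\mathcal B(z,x)/|x|_{-s}.\tag{5}$$
*Moreover, $d=(I-P_{k-1})z$ satisfies*
$$|d|_{-\gamma}\lesssim\|d\|_k\lesssim\|\Delta_kz\|_k\lesssim|z|_\gamma.\tag{6}$$
*The same holds for the transposed form and for every smaller $\gamma>0$.*

*Proof.* Apply Lemma 6 in $(X_k,|\cdot|_0)$ with $\Theta=\sum_j2^{j-k}\Delta_j$. Its hypotheses are Lemma 5 and (1), and its conclusion is (5). Since $\mathcal B(d,x)=\mathcal B(d,\Delta_kx)\lesssim\|d\|_k|x|_\gamma$, the first inequality of (6) follows from (5). The second is quasi-optimality, and the third follows from Lemma 5. ∎

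## 4. Proof of Theorem 1

Follow an error $z\in X_K$ down the cycle:
$$y_K=z,\qquad x_k=T_ky_k,\qquad y_{k-1}=P_{k-1}x_k,\qquad d_k=x_k-y_{k-1}\quad(k\ge1),$$
and put $x_0=0$. Let $\tilde T_k$ be defined by $\mathcal B(T_k'\cdot,\cdot)=\mathcal B(\cdot,\tilde T_k\cdot)$. Starting from $\tilde z\in X_K$, define $\tilde d_k$ in the same way, using $\tilde T_k$ and $\tilde P_{k-1}$. Galerkin orthogonality and induction on $K$ give
$$\mathcal B(E_Kz,\tilde z)=\sum_{k=1}^K\mathcal B(d_k,\tilde d_k).\tag{7}$$
This is the indefinite counterpart of the expansion in Brenner's additive theory [B]. It remains to bound $\sum_k\|d_k\|_k^2$.

The Ritz projections can increase the energy. The following lemma shows that the total increase is absorbed by the energy $\sum_k\delta_k^2$ that the smoothers remove.

**Lemma 8.** *Let $x_k\in X_k$, $x_0=0$, $\delta_k\ge0$ and $\mathcal E\ge0$. Put $\rho_k=|x_k|_\gamma+m^{-1/2}\delta_k$ for $k\ge1$, and $\rho_0=0$. Suppose that*

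1. *$\|x_k-x_{k-1}\|_k\lesssim\rho_k+\delta_{k-1}$ for $k\ge1$;*
2. *$|x_k|_\gamma\lesssim m^{-\gamma/4}(|x_k|_{\gamma/2}+\delta_k)$ for $k\ge1$;*
3. *$\sum_{k=0}^K\delta_k^2\le\mathcal E+C\sum_{k=1}^K\rho_k^2$.*

*Then there is $m_*$, independent of $K$, such that for $m\ge m_*$ and $0<\beta\le\gamma$,*
$$\sum\delta_k^2\le2\mathcal E,\qquad\sum\rho_k^2\lesssim m^{-\gamma/2}\mathcal E,\qquad\sum|x_k|_{\beta,k}^2\le C_\beta\mathcal E.$$

*Proof.* For $x\in X_{k-1}$, the splitting $x=Q_{k-2}x+(I-Q_{k-2})x$ gives
$$|x|_{\beta,k}\le2^{-\beta}|x|_{\beta,k-1}+C|x|_{\gamma,k-1}.$$
By hypothesis 1,
$$|x_k|_{\beta,k}\le2^{-\beta}|x_{k-1}|_{\beta,k-1}+C(\rho_k+\rho_{k-1}+\delta_{k-1}).$$
Young's convolution inequality yields $\sum|x_k|_\beta^2\le C_\beta\sum(\rho_k^2+\delta_k^2)$. Taking $\beta=\gamma/2$ and using hypothesis 2,
$$\sum\rho_k^2\lesssim m^{-\gamma/2}\sum(\rho_k^2+\delta_k^2).$$
For large $m$ this implies $\sum\rho_k^2\lesssim m^{-\gamma/2}\sum\delta_k^2$. Insert this in hypothesis 3 and absorb once more. ∎

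Put $\langle z,x\rangle_k=(\mathcal S_k^{-1}z,x)$, an inner product equivalent to the energy product. We prove the following in Section 5.

**Proposition 9.** *For all sufficiently small $\gamma>0$,*
$$|\langle z,x\rangle_k|\lesssim|z|_\gamma|x|_{-\gamma}\quad\text{on }X_k,\tag{8}$$
$$\langle z,z\rangle_{k-1}\le\langle z,z\rangle_k+C|z|_\gamma^2\quad\text{on }X_{k-1}.\tag{9}$$

Set $m=m_1$, $\mathcal E=\langle z,z\rangle_K$ and $\delta_k^2=\langle y_k,y_k\rangle_k-\langle x_k,x_k\rangle_k$. We check the hypotheses of Lemma 8.

We have $T_k=(I-G)^m$, where $G=\mathcal S_k\mathcal A_k^*\mathcal D_k^{-1}\mathcal A_k$ is self-adjoint for $\langle\cdot,\cdot\rangle_k$. For $0\le t\le1$,
$$\max\big\{(1-(1-t)^m)^2,\ mt(1-t)^{2m-2}\big\}\le1-(1-t)^{2m}.\tag{10}$$
Hence $\|y_k-x_k\|_k\lesssim\delta_k$, which is also clear for $k=0$. Since $x_k-x_{k-1}=d_k+(y_{k-1}-x_{k-1})$, hypothesis 1 follows from (6).

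Next, (10) gives $(\mathcal D_k^{-1}\mathcal A_kx_k,\mathcal A_kx_k)=\langle Gx_k,x_k\rangle_k\le\delta_k^2/m$. Therefore
$$|\mathcal B(x_k,(v,w))|\lesssim m^{-1/2}\delta_k(|v|_{-1}+\|w\|).\tag{11}$$
Split $v$ by (3), and use Lemma 5 for $(v',0)$ and (11) for $(v'',w)$. For $0<\beta<\alpha'\le1$ with $\beta\le\frac14$, we get
$$|\mathcal B(x_k,(v,w))|\lesssim m^{-(\alpha'-\beta)/2}(|x_k|_\beta+\delta_k)(|v|_{-\alpha'}+\|w\|).\tag{12}$$
With $\alpha'=\gamma$ and $\beta=\gamma/2$, this and (5) give hypothesis 2.

Finally, expand $y_{k-1}=x_k-d_k$. By (9), (8) and (6),
$$\langle y_{k-1},y_{k-1}\rangle_{k-1}\le\langle x_k,x_k\rangle_k+C|x_k|_\gamma^2 .$$
Summing over $k$ gives hypothesis 3.

Now $\mathcal B(d_k,x)=\mathcal B(x_k,(I-\tilde P_{k-1})x)$. Use (1), then (12) with $\alpha'=\alpha$ and $\beta=\min(\alpha-\theta,\gamma)$, then Lemma 8. The result is
$$\sum_k\|d_k\|_k^2\lesssim m_1^{-\theta}\|z\|_K^2 .$$
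If $\theta=\alpha=1$, use (11) in place of (12).

The operator $\tilde T_k=(I-\mathcal S_k\mathcal A_k\mathcal D_k^{-1}\mathcal A_k^*)^{m_2}$ is the pre-smoother of the transposed problem. So likewise $\sum_k\|\tilde d_k\|_k^2\lesssim m_2^{-\theta}\|\tilde z\|_K^2$. Theorem 1 follows from (7), Cauchy–Schwarz and (1). ∎

## 5. Proof of Proposition 9

By (M) and (4), $|(M_kw-w,w')|\lesssim|w|_{1/4}|w'|_{1/4}$. This proves (8) and (9) for the $W$-block.

For the $U$-block, (L) implies
$$2^k\|J_kv-v\|\lesssim|v|_{1/4,k-1}\qquad(v\in U_{k-1}).\tag{13}$$
Write $|f|'_{s,k}=\sup_{v\in U_k}(f,v)/|v|_{-s,k}$. For $f\in U_k$, define $f_k=f$, $f_{l-1}=J_l^*f_l$ and $b_l=2^{-l}\|f_l\|$. By (L),
$$\sum_{i\le l}b_i^2\approx\sum_{i\le l}(R_if_i,f_i)=(L_lf_l,f_l)\approx(|f_l|'_{0,l})^2.\tag{14}$$

**Step 1: decay.** Suppose $f=\Delta_jf$ and $2^{-j}\|f\|=1$, so that $\sum b_i^2\lesssim1$. We claim that $b_l\lesssim2^{-\eta|l-j|}$ for a fixed $\eta>0$.

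For $l\ge j$,
$$f_l=f+\sum_{i=l+1}^kJ_{l+1}^*\cdots J_{i-1}^*(J_i^*f-f).$$
By (13), $|J_i^*f-f|'_{0,i-1}\lesssim2^{j-i}$. Applying (14) to each summand gives $b_l\lesssim2^{j-l}$.

For $l\le j$, let $v\in U_l$ and $v_c=Q_{l-1}v$. Since $(f,v_c)=0$,
$$(f_l,v)=(f_l,v-v_c)+\sum_{i>l}(f_i,J_iv_c-v_c)\lesssim|v|_{0,l}\sum_{i\ge l}2^{(l-i)/4}b_i.$$
By (14) and Cauchy–Schwarz,
$$\sum_{i\le l}b_i^2\lesssim\sum_{i\ge l}2^{(l-i)/4}b_i^2.$$
We conclude by a hole-filling argument. Multiply by $2^{\varepsilon(j-l)}$, where $0<\varepsilon\le\frac18$, and sum over $l\le j$. With $Y=\sum_{i\le j}2^{\varepsilon(j-i)}b_i^2$, we obtain
$$\frac{Y-C}{2^\varepsilon-1}\le C(Y+1),$$
with $C$ independent of $\varepsilon$. A small fixed $\varepsilon$ gives $Y\lesssim1$, which proves the claim.

**Step 2: proof of (8).** Let $f$ and $g$ be normalized as in Step 1, in the ranges of $\Delta_j$ and $\Delta_i$. Then
$$|(L_kf,g)|=\Big|\sum_l(R_lf_l,g_l)\Big|\lesssim(1+|i-j|)2^{-\eta|i-j|}.$$
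Schur's test gives $|L_kf|_s\lesssim|f|'_s$ for all $f$ and $|s|\le\eta/2$. Lemma 6 then gives $|L_k^{-1}u|'_\gamma\lesssim|u|_\gamma$ for small $\gamma$. This is (8).

**Step 3: proof of (9).** For $u\in U_{k-1}$, let $f=L_{k-1}^{-1}u$ and $e=J_k^*f-f$. Step 2 gives $2^{-k}\|f\|\lesssim|f|'_{\gamma,k-1}\lesssim|u|_\gamma$. By (13), $|(e,v)|\lesssim|u|_\gamma|v|_{1/4}$ for $v\in U_{k-1}$. Hence
$$(L_kf,f)=(f,u)+(R_kf,f)+2(e,u)+(L_{k-1}e,e)\le(f,u)+C|u|_\gamma^2 .$$
It follows that
$$(L_k^{-1}u,u)\ge2(f,u)-(L_kf,f)\ge(L_{k-1}^{-1}u,u)-C|u|_\gamma^2.\qquad∎$$

## 6. Proof of Theorem 2

**Lemma 10.** *There is a projection $\Pi:U_k\to Z_k$ that is uniformly bounded in $|\cdot|_{-s}$ for $0\le s\le1$.*

*Proof.* Bogovskiĭ's linear operator $\mathfrak B:L_0^2\to(H^1_0)^d$ satisfies $\operatorname{div}\mathfrak Bg=g$, $\|\nabla\mathfrak Bg\|\lesssim\|g\|$ and $\|\mathfrak Bg\|\lesssim\|g\|_{(H^1)'}$ [GHH, MSW].

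For $v\in U_k$, let $g=-B_kv$. For mean-zero $\varphi\in H^1$,
$$(g,\varphi)=(\operatorname{div}v,Q_k\varphi-\varphi)-(v,\nabla\varphi)\lesssim\|v\|\|\nabla\varphi\|.$$
So $w=\mathfrak Bg$ satisfies $\|w\|\lesssim\|v\|$ and $\|\nabla w\|\lesssim\|\nabla v\|$. Its $L^2$ projection $w_k\in C_k$ satisfies the same bounds.

Elementwise integration by parts and the trace inequality give $|b(w-w_k,q)|\lesssim2^{-k}\|\nabla v\|\|q\|_{*,k}$. By (2), the element $r\in U_k$ of least $L^2$ norm with $B_kr=B_k(w-w_k)$ satisfies $\|r\|\lesssim2^{-k}\|\nabla v\|$.

Put $\Pi v=v-w_k-r$. This is a projection onto $Z_k$. By the inverse inequality it is bounded in $L^2$ and in $H^1$, and we interpolate. ∎

Use the sequences of Section 4, with $x_k=(u_k,p_k)$, and let $\bar u_k$ be the velocity of $y_k$. Both $u_k$ and $\bar u_k$ lie in $Z_k$. Put $m=m_1$, $\mathcal E=a(u,u)$ and $\delta_k^2=a(\bar u_k,\bar u_k)-a(u_k,u_k)$. We apply Lemma 8 to $(u_k,0)$, so that $\rho_k=|u_k|_\gamma+m^{-1/2}\delta_k$.

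On $Z_k$, a smoothing step acts as $I-G$, where $\hat a_k(G\cdot,\cdot)=a(\cdot,\cdot)$ on $Z_k$. By (10), $\|\nabla(\bar u_k-u_k)\|\lesssim\delta_k$. Also by (10), the last decrement $e=G(I-G)^{m-1}\bar u_k$ satisfies $\hat a_k(e,e)\le\delta_k^2/m$. The equation of the last step therefore gives
$$|\mathcal B(x_k,(v,q))|=|(\hat a_k-a)(e,v)|\lesssim m^{-1/2}\delta_k|v|_{-1}\qquad((v,q)\in X_k).\tag{15}$$

By (2), (15) and Lemma 5,
$$\|\Delta_kp_k\|\lesssim2^{-k}\|p_k\|_{*,k}\lesssim\sup_v\frac{b(v,p_k)}{|v|_{-1}}\lesssim\rho_k .$$
So $\|d_k\|_k\lesssim\rho_k$ by (6), and hypothesis 1 follows. Hypothesis 3 follows from the identity
$$a(\bar u_{k-1},\bar u_{k-1})=\mathcal B(y_{k-1},y_{k-1})=a(u_k,u_k)-\mathcal B(d_k,d_k).$$

For hypothesis 2, choose a functional $\lambda$ on $U_k$ with $|\lambda(\cdot)|\le|\cdot|_\gamma$ and $\lambda(u_k)=|u_k|_\gamma$. Let $v\in Z_k$ be the discrete Stokes velocity with force $\lambda$. Then $a(u_k,v)=|u_k|_\gamma$, and $|v|_{-\gamma}\lesssim1$ by (5). Split $v$ by (3), with exponents $\gamma/2$ and $\gamma$. Since $v=\Pi v'+\Pi v''$, Lemmas 5 and 10 and (15) give
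$$|u_k|_\gamma=a(u_k,\Pi v')+\mathcal B(x_k,(\Pi v'',0))\lesssim m^{-\gamma/4}(|u_k|_{\gamma/2}+\delta_k).$$

Lemma 8 now yields $\sum\|d_k\|_k^2\lesssim m^{-\theta}\|\nabla u\|^2$ with $\theta=\gamma/2$. If $1$ is an approximation exponent, (15) gives $\|d_k\|_k\lesssim m^{-1/2}\delta_k$, and so $\theta=1$.

The smoother is $\mathcal B$-self-adjoint, and post-smoothing puts $u^+$ in $Z_K$. Take $\tilde z=(u^+,0)$ in (7). The left side is $a(u^+,u^+)$, and the theorem follows. ∎

## 7. Proof of Theorem 3

The large eigenvalue is found by counting inertia.

**Lemma 11.** *Let $\mathcal B$ be a nondegenerate symmetric form with exactly $n$ negative squares, and let $E$ be $\mathcal B$-self-adjoint. Suppose that $z$ depends linearly on $(g,t)\in\mathbb R^n\times\mathbb R$ and that*
$$\mathcal B(z,z)\le-c\|g\|^2+Ct^2/K,\qquad|\mathcal B(Ez,z)-ft^2|\le C(|t|\|g\|+\|g\|^2),\tag{16}$$
*where $|f|\ge c$. Then for $K\ge K_0$, $E$ has a real eigenvalue with the sign of $f$ and modulus at least $c'K$. Here $K_0$ and $c'>0$ depend only on $c$ and $C$.*

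*Proof.* Consider the symmetric forms $\mathcal H_\mu=\operatorname{sgn}(f)\,\mathcal B(E\cdot,\cdot)-\mu\mathcal B$ for $\mu>0$. By (16),
$$\mathcal H_\mu(z,z)\ge(c/2-C\mu/K)t^2+(c\mu-C')\|g\|^2 .$$
For $\mu=cK/(4C)$ and large $K$, the form therefore has at least $n+1$ positive squares. For all sufficiently large $\mu$ it has exactly $n$. So it is degenerate for some $\mu\ge cK/(4C)$, and $\operatorname{sgn}(f)\mu$ is an eigenvalue of $E$. ∎

**Common estimates.** Assume $\sigma\le1$. Because the hierarchy is Galerkin, the cycle is a sequence of corrections to the error in $X_K$. Number them by $i$, with levels $k(i)$. Each level occurs at most $4m$ times.

Define the *size* of $v\in U_j$ as $[v]=2^j\|v\|$, and the size of $q\in W_j$ as $[q]=|q|_{-1/4,j}$. For $|s|\le\frac14$, we have $\|v\|_{H^{1+s}}\lesssim2^{js}[v]$ and $\|q\|_{H^s}\lesssim2^{js}[q]$. Hence, for arguments on levels $j$ and $j'$,
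$$\frac{|a(v,v')|}{[v][v']},\quad\frac{|b(v,q')|}{[v][q']},\quad\frac{|(q,q')|}{[q][q']}\ \lesssim\ 2^{-|j-j'|/4}.\tag{17}$$
By Schur's test, the resulting interaction matrices and their triangular parts are bounded on $\ell^2$. For a sequence of corrections, $\|\cdot\|_{\ell^2}$ denotes the $\ell^2$ norm of the sizes. We also have, directly from the definition,
$$\sum_k|Q_kq|_{1/4,k}^2\lesssim\|q\|^2\qquad(q\in W_K).\tag{18}$$

The velocity corrections $\mathbf v=(v_i)$ solve equations of the form
$$\hat a_{k(i)}(v_i,\psi)+\sum_{i'<i}a(v_{i'},\psi)=\lambda_i(\psi)\qquad(\psi\in U_{k(i)}).$$
Take $\psi=v_i$ and sum. The left side becomes $\sum(\hat a-\frac12a)(v_i,v_i)+\frac12a(\sum v_i,\sum v_i)$. Thus
$$|\lambda_i(\psi)|\le s_i[\psi]\ \text{ for all }i,\psi\quad\Longrightarrow\quad\|\mathbf v\|_{\ell^2}^2\lesssim\sum s_i^2.\tag{19}$$

### Part (a)

Let $\Phi$ be the error operator of the downward sweep, and let $P_0:X_K\to X_0$ be the Ritz projection. Each velocity or pressure step is $\mathcal B$-self-adjoint. So $E_K$ is $\mathcal B$-self-adjoint, and
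$$\mathcal B(E_Kz,z)=\mathcal B((I-P_0)\Phi z,\Phi z).\tag{20}$$
If level $0$ is only smoothed, include it in $\Phi$ and in $\Lambda$ below, and replace $P_0$ by $0$.

The form $\mathcal B$ has $\dim W_K$ negative squares on $X_K$. By (M), $\|F_kq-q\|\lesssim|q|_{1/4}$. Hence $F_k$ is uniformly bounded in $|\cdot|_{1/4}$ and, by symmetry, in $|\cdot|_{-1/4}$.

*The test vectors.* Fix $j_0\ge1$ with $\dim W_{j_0}>\dim X_0$. Choose $\varphi\in W_{j_0}$, depending on $K$, with $\|\varphi\|=1$ and $P_0\Phi(0,\varphi)=0$.

For $g\in W_K$, let $(u_g,p_g)\in X_K$ solve $\mathcal B((u_g,p_g),(v,q))=(g,q)$ for all $(v,q)\in X_K$. Put
$$\Lambda=m\sigma\sum_{k=1}^KF_kQ_k,\qquad z=(u_g,\ p_g-\Lambda g+t\varphi).$$
Then
$$\mathcal B(z,z)=-a(u_g,u_g)-2(\Lambda g,g)+2t(g,\varphi).$$
Here $a(u_g,u_g)\gtrsim\|g\|^2$ and $(\Lambda g,g)\gtrsim\sigma(K-j_0)\|Q_{j_0}g\|^2$, while $|(g,\varphi)|\le\|Q_{j_0}g\|$. This gives the first bound in (16) for $K\ge2j_0$, with $C$ depending on $\sigma$.

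*The downward sweep is bounded on these vectors.* A pressure step $i$ on level $k$ adds
$$\sigma F_kQ_kg+\pi_i,\qquad\pi_i=\sigma F_kB_k\sum_{i'<i}v_{i'} .$$
All earlier corrections lie on levels $k'\ge k$. For $v\in U_{k'}$, duality and (4) give $[B_kv]\lesssim2^{(k-k')/4}[v]$. Hence $\|\boldsymbol\pi\|_{\ell^2}\lesssim\sigma\|\mathbf v\|_{\ell^2}$.

The terms $\sigma F_kQ_kg$ successively cancel $-\Lambda g$. While the sweep is on level $k$, the uncancelled part lies in $W_k$, and its $|\cdot|_{1/4,k}$ norm is at most
$$C\sum_{j\le k}2^{(j-k)/4}|Q_jg|_{1/4,j}.$$
By (18), this sequence has $\ell^2$ norm $\lesssim\|g\|$.

The pair $(u_g,p_g)$ contributes nothing to $\lambda_i$, and $|b(\psi,q)|\lesssim[\psi]\,|q|_{1/4,k}$ on $U_k\times W_k$. Using (17) for $t\varphi$ and the $\pi_i$, estimate (19) gives
$$\|\mathbf v\|_{\ell^2}\lesssim\|g\|+|t|+\sigma\|\mathbf v\|_{\ell^2}.$$
For small $\sigma$ the last term is absorbed. Therefore
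$$\Phi z=\Big(u_g+\sum v_i,\ p_g+t\varphi+\sum\pi_i\Big)$$
has energy norm $\lesssim\|g\|+|t|$. By (20), the second bound in (16) holds with $f=\mathcal B(\Phi(0,\varphi),\Phi(0,\varphi))$.

*The sign of $f$.* Start the sweep from $(0,\varphi)$, where the quadratic form $\mathcal B$ vanishes. A velocity step changes its value by $-(2\hat a-a)(v_i,v_i)$. A pressure step changes it by $2\sigma(F_kB_ku,B_ku)$, where $u=\sum_{i'<i}v_{i'}$. The pressure steps contribute at most $C\sigma\|\mathbf v\|_{\ell^2}^2$ in total. So $f\le-c\|\mathbf v\|_{\ell^2}^2$ for small $\sigma$.

The equation of any velocity step on level $j_0$ shows that $|b(\psi,\varphi)|\lesssim\|\mathbf v\|_{\ell^2}[\psi]$ for $\psi\in U_{j_0}$. Stability on this fixed level gives $\|\mathbf v\|_{\ell^2}\gtrsim1$. Thus $f\le-c$, and Lemma 11 applies. ∎

### Part (b)

Approximation and the inverse estimate $2^{-k}\|\Delta_jq\|_{*,k}\lesssim2^{(j-k)/2}\|\Delta_jq\|$ give
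$$\|q-Q_{k-1}q\|^2\lesssim(F_kq,q)\lesssim|q|_{1/4,k}^2\qquad(q\in W_k).$$
By duality, $[F_k^{1/2}\xi]\lesssim\|\xi\|$. Let $\mathbf F=2m\sum_{k=0}^KF_kQ_k$. The displayed bounds and (18) show that $(\mathbf Fq,q)\approx\|q\|^2$ on $W_K$.

Let $A$ be the operator of $a$ on $U_K$, and let $S=B_KA^{-1}B_K^*$, so that $(Sq,q)\approx\|q\|^2$. For the initial error $(u,p)$, put $e=u+A^{-1}B_K^*p$. The pressure corrections are $F_k^{1/2}\xi_i$, where
$$\xi_i=-\sigma F_k^{1/2}Q_kSp+\xi_i',\qquad\xi_i'=\sigma F_k^{1/2}B_k\Big(e+\sum_{i'<i}v_{i'}\Big).$$
Write $\|\xi\|^2=\sum\|\xi_i\|^2$. By (17) and (18),
$$\|\xi'\|\lesssim\sigma(\|e\|_a+\|\mathbf v\|_{\ell^2}),\qquad\|\xi\|\lesssim\sigma\|p\|+\|\xi'\|.$$

Let $\mathbf v^0$ be the velocity corrections for $\sigma=0$. They are those of the ordinary V-cycle for $a$, applied to $e$. That cycle contracts in $\|\cdot\|_a$ by a factor $q_0<1$ independent of $K$, by the stable splitting in Lemma 5 and the strengthened Cauchy–Schwarz inequality (17); see [X]. Its energy identity gives $\|\mathbf v^0\|_{\ell^2}\lesssim\|e\|_a$.

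By (17) and (19), $\|\mathbf v-\mathbf v^0\|_{\ell^2}\lesssim\|\xi\|$. For small $\sigma$ we conclude that
$$\|\xi\|\lesssim\sigma(\|e\|_a+\|p\|),\qquad\|\xi'\|\lesssim\sigma\|e\|_a+\sigma^2\|p\|.$$
After one cycle,
$$p^+=(I-\sigma\mathbf FS)p+\sum F_{k(i)}^{1/2}\xi_i',\qquad e^+=e+\sum v_i+A^{-1}B_K^*(p^+-p).$$
The operator $\mathbf FS$ is self-adjoint in the $S$-inner product, with spectrum $\approx1$. Therefore
$$\|p^+\|_S\le(1-c\sigma)\|p\|_S+C\sigma\|e\|_a,\qquad\|e^+\|_a\le(q_0+C\sigma)\|e\|_a+C\sigma\|p\|_S .$$
For small $\sigma$, the norm $\|p\|_S+\sqrt\sigma\,\|e\|_a$ contracts by the factor $1-c\sigma/2$. ∎

## 8. Proof of Theorem 4

**Step 1: reduction to one dimension.** Consider errors of the form $((u(x),0),p(x))$. Against such a function, the forms $\mathcal B$ and $\hat a_k$ see only the $y$-average of the test function. These subspaces are therefore preserved by the smoothers and by the Ritz projections.

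Use coordinates $z=(g,p)$ with $g=u'$. Both components are mean-zero piecewise constants on the circle, and
$$\mathcal B(z,z)=\|g\|^2-2(g,p).$$
On level $K$ this form has $n=2^KN-1$ negative squares. The Ritz projection is componentwise cell averaging, which we denote by $Q_{k-1}$.

Let $D=D_k$ have stencil $(-1,2,-1)$, and let $G=\tau D$. One smoothing step $(g,p)\mapsto(g^+,p^+)$ is
$$g^\circ=g-G(g-p),\qquad p^+=p-\sigma g^\circ,$$
followed by $g^+=g^\circ$ for Uzawa, or by $g^+=g-G(g-p^+)$ for block factorization. Thus $T_k$ is a fixed matrix polynomial in $D$. Its constant term is the shear
$$\mathsf U(g,p)=(g,\ p-m\sigma g).$$

**Step 2: an energy.** For block factorization, put $s=1$ and
$$H_k(z)=(g,(G^{-1}-I)g)+(p,(\sigma^{-1}-G)p).$$
For Uzawa, put $\nu=\max(\sigma-1,0)/2$ and $s=1+\nu^2/\sigma\le\max(1,\sigma)$, and
$$H_k(z)=(g,(G^{-1}-s)g)+\sigma^{-1}\|p+\nu g\|^2.$$
Since $\max(1,\sigma)\|G\|<\frac23$, we have $H_k(z)\approx\|D^{-1/2}g\|^2+\|p\|^2$. We claim that
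$$H_k(z^+)+c\|D^{1/2}p^+\|^2\le H_k(z),\tag{21}$$
$$H_{k-1}(Q_{k-1}z)+c\|D^{-1/2}g\|^2\le H_k(z).\tag{22}$$

*Proof of (21).* Except for Uzawa with $\sigma>1$, the form $H_k$ is block diagonal, with blocks $H^g$ and $H^p$. The step can then be written as
$$H^g(g^+-g)=p^+-\chi g^+,\qquad H^p(p^+-p)=-g^+,$$
where $\chi=1$ for block factorization and $\chi=1-\sigma\ge0$ for Uzawa. Testing with $z^+$ gives $H_k(z^+)+H_k(z^+-z)\le H_k(z)$. The second equation bounds $\|g^+\|^2$ by $CH_k(z^+-z)$. The first then gives the same bound for $\|D^{1/2}p^+\|^2$.

For Uzawa with $\sigma>1$, consider an eigenvector of $G$ with eigenvalue $t$. On it, $\sigma tH_k(z)=pg^+-gp^+$, and the step has determinant $1-t$. Hence $H_k(z^+)=(1-t)H_k(z)$ on this mode, and (21) follows.

*Proof of (22).* Let $h=h_k$ and $Q=Q_{k-1}$. Let $u_i$ be the nodal values of the mean-zero primitive of $g$, with coarse nodes even. Put
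$$\mathcal N=h^{-1}\Big(\sum_{i\text{ odd}}u_i^2+\tfrac12\sum_{i\text{ even}}u_i^2\Big).$$
Since $(g,D^{-1}g)=h^{-1}\sum u_i^2$, we have
$$(g,D_k^{-1}g)-(Qg,D_{k-1}^{-1}Qg)\ge\mathcal N\ge\tfrac12\|D^{-1/2}g\|^2.$$
The inequality $(x-y)^2\le3x^2+\frac32y^2$ gives
$$\|g-Qg\|^2=\frac2h\sum_{i\text{ odd}}\Big(u_i-\frac{u_{i-1}+u_{i+1}}2\Big)^2\le6\mathcal N.$$
As $6s<1/\tau$, this proves (22) for Uzawa.

For block factorization, write $p=\bar p_i\mp r_i$ on the two halves of coarse cell $i$. The jumps of $p$ are $2r_i$ and $\bar p_{i+1}-\bar p_i-r_i-r_{i+1}$. Hence
$$(p,D_kp)\le(Qp,D_{k-1}Qp)+6\|p-Qp\|^2.$$
Since $6\tau<1/\sigma$, the pressure part of $H$ does not increase under $Q$. This completes (22).

**Step 3: stability with sources.** Suppose $\hat r_k=T_kr_k+D^{1/2}\varepsilon_k$ and $r_{k-1}=Q_{k-1}\hat r_k$. For $\hat r_k=(g,p)$, put $\omega_k^2=\|D^{-1/2}g\|^2+\|D^{1/2}p\|^2$.

The $H_k$-product of $\hat r_k$ with $D^{1/2}\varepsilon_k$ is $O(\omega_k\|\varepsilon_k\|)$, and $H_k(D^{1/2}\varepsilon_k)\lesssim\|\varepsilon_k\|^2$. So (21), (22) and Young's inequality give
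$$H_{k-1}(r_{k-1})+c\,\omega_k^2\le H_k(r_k)+C\|\varepsilon_k\|^2.$$
Since $\|(I-Q_{k-1})\hat r_k\|\lesssim\omega_k$, summation yields
$$\sum_k\|(I-Q_{k-1})\hat r_k\|^2\lesssim H_K(r_K)+\sum_k\|\varepsilon_k\|^2.\tag{23}$$

**Step 4: the test vectors.** Let $\varphi_k=Q_k\cos2\pi x$, with $\varphi_{-1}=0$, and let $g_j=(Q_j-Q_{j-1})g$. Put
$$\Lambda_kg=\sum_{j\le k}(1+m\sigma(k-j))g_j,\qquad z=(g,\ \Lambda_Kg+t\varphi_K).$$
Since $\Lambda_K\ge I$ and $\|\varphi_j-\varphi_{j-1}\|\lesssim2^{-j}$,
$$\mathcal B(z,z)\le-\tfrac12(g,\Lambda_Kg)+2t^2(\varphi_K,\Lambda_K^{-1}\varphi_K)\le-\tfrac12\|g\|^2+Ct^2/K .$$

The sequence $y_k^0=(Q_kg,\Lambda_kg)$ satisfies $Q_{k-1}\mathsf Uy_k^0=y_{k-1}^0$. With $y_k$ as in Section 4, the differences $r_k=y_k-y_k^0$ therefore satisfy the recursion of Step 3, with
$$r_K=(0,t\varphi_K),\qquad D^{1/2}\varepsilon_k=(T_k-\mathsf U)y_k^0.$$
The polynomial $T_k-\mathsf U$ is divisible by $D$, and $(g_j,D_kg_j)=2^{j-k}(g_j,D_jg_j)$. Hence
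$$\|\varepsilon_k\|\lesssim\sum_{j\le k}(1+k-j)2^{(j-k)/2}\|g_j\|,\qquad\sum_k\|\varepsilon_k\|^2\lesssim\|g\|^2.$$
Also $d_k=(g_k,(1-m\sigma)g_k)+(I-Q_{k-1})\hat r_k$. By (23), $\sum\|d_k\|^2\lesssim\|g\|^2+t^2$. So (7) gives the second bound in (16), with $f$ equal to
$$f_K=\mathcal B(E_K(0,\varphi_K),(0,\varphi_K)).$$

**Step 5: $f_K$ stays away from zero.** We have $G\varphi_k=t_k\varphi_k$ with $t_k=4\tau\sin^2(\pi h_k)$. Starting from $(0,\varphi_K)$, we therefore get $x_k=(\xi_k,\eta_k)\varphi_k$ with scalars $\xi_k,\eta_k$, and
$$f_K=\sum_{k=1}^K\xi_k(\xi_k-2\eta_k)\|\varphi_k-\varphi_{k-1}\|^2.\tag{24}$$

First suppose that $\tau\max(1,\sigma)m^2\le N^2/54$. This holds if $N\ge3m$. The numbers $a_k=m\sum_{i\ge k}t_i$ then satisfy
$$a_1\le\frac{4\pi^2}{3\cdot54}<\frac14,\qquad m\sigma\sum_{k\ge1}a_k\le\frac{16\pi^2}{9\cdot54}<\frac12 .$$
By induction over the individual steps, $0\le\xi\le a_k$ and $\frac12\le\eta\le1$ throughout level $k$. Indeed, each step raises $\xi$ by at most $t_k$ and lowers $\eta$ by at most $\sigma a_k$. After each step, $\xi\ge t_k/2$. Therefore
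$$f_K\le-\frac38\sum_{k=1}^Kt_k\|\varphi_k-\varphi_{k-1}\|^2\le-c$$
for large $K$. Lemma 11 proves the first assertion.

For general $N$, let $\mathsf T_i$ be the $2\times2$ matrix of $T_i$ on the mode $\varphi_i$. Locally uniformly in $\tau\in\mathbb C$,
$$\mathsf V_i:=\mathsf U^{i-1}\mathsf T_i\mathsf U^{-i}=I+O(i^24^{-i}).$$
Since $\mathsf U$ fixes $(0,1)^T$,
$$(\xi_k,\eta_k)^T=\mathsf U^{1-k}\mathsf V_k\cdots\mathsf V_K(0,1)^T.$$
These vectors are $O(k)$ and converge as $K\to\infty$. By (24), $f_K$ converges to an entire function of $\tau$. We have just shown that this function is negative for small $\tau>0$. It therefore has only finitely many zeros in $(0,1/6)$, and Lemma 11 applies for every other admissible $\tau$. ∎

## 9. Scope

The threshold $m_*$ is not explicit, as in the W-cycle theory. Conditions (M) and (L) go beyond the spectral equivalences that suffice for the W-cycle.

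The constants $c$ in Theorems 3(a) and 4 may be small. These theorems concern deep hierarchies, and are consistent with good V-cycle results on a moderate number of levels, such as those in [JLWZ].

We do not decide the V-cycle question for the unpreconditioned normal equation smoother or for the multiplicative Vanka smoother on general pairs.
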